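\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A universal rank criterion for compartment models]{A universal rank criterion for identifiable reparametrizations of linear compartment models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baaijens and Draisma gave a rank criterion for the existence of an identifiable scaling reparametrization of a linear compartment model. It requires a strongly connected graph, input and output in one compartment, and a leak in every compartment. We extend the criterion to arbitrary inputs, outputs and leaks, without strong connectivity. We then show that it is universal: already in the original setting, deciding whether a reparametrization exists is polynomial-time equivalent to deciding whether a symbolic determinant is nonzero. An efficiently checkable classification of the graphs in question would therefore imply new circuit lower bounds. Finally, we prove the conjecture of Baaijens and Draisma on subdividing edges, in a stronger form, and the remaining direction of a conjecture of Meshkat and Sullivant on collapsing an exchange.
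\end{abstract}

\maketitle

\section{Introduction}
A linear compartment model describes how a substance moves between the parts of a system, and is encoded by a directed graph. The rates of flow are unknown and must be inferred from measurements in a few compartments. Often this is possible only after the unobserved variables have been rescaled. Meshkat and Sullivant \cite{MS} asked for which graphs such a rescaling exists, and Baaijens and Draisma \cite{BD} found a rank criterion for a restricted class of models. We lift their restrictions, determine the complexity of the classification problem, and prove the two conjectures left open in \cite{BD}.

\subsection{Problem description}
A \emph{model} $\M=(G,I,O,\Lambda)$ consists of a simple directed graph $G=(V,E)$, with $n$ vertices and $m$ edges, and sets $I,O,\Lambda\subseteq V$ of inputs, outputs and leaks. Each edge $l\to k$ has a rate $a_{kl}$ and each $l\in\Lambda$ has a leak rate $a_{0l}$. These rates are independent parameters, and all other rates are zero. Put $a_{ll}=-a_{0l}-\sum_{k\in V\setminus\{l\}}a_{kl}$. The matrices $A=(a_{kl})_{k,l\in V}$ form a vector space $\Theta$ of dimension $m+|\Lambda|$, and the model is the system
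\[
\dot x=Ax+u,\qquad y=(x_o)_{o\in O},\qquad u_v=0\ \text{ for } v\notin I.
\]
We make one assumption throughout.

\begin{as}\label{as}
Every compartment can be reached from an input and can reach an output, by paths that may have length zero.
\end{as}

A compartment that violates this affects the response to the input at most by acting as a leak for the others.

We call a model \emph{standard}, and identify it with its graph, if $G$ is strongly connected, $I=O=\{1\}$ and $\Lambda=V$. This is the setting of \cite{MS,BD}. A standard model is \emph{maximal} if $m=2n-2$.

The \emph{defect} $\df(\M)$, defined in Section~\ref{sec:scaling}, counts the degrees of freedom that are neither determined by the data nor removable by scaling. It is zero precisely when an identifiable scaling reparametrization exists.

\begin{ex}
For the standard model with edges $1\to2$, $2\to3$, $3\to2$, $3\to1$, the data amount to the rational function
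\[
s-a_{11}-\frac{a_{21}a_{32}a_{13}}{(s-a_{22})(s-a_{33})-a_{23}a_{32}}.
\]
It has four independent coefficients. There are five parameters up to scaling, so the defect is $1$. Subdividing $3\to2$ lowers the defect to $0$, while subdividing any other edge leaves it equal to $1$.
\end{ex}

\subsection{Previous work}
A standard model has an identifiable scaling reparametrization if and only if the image of its coefficient map has dimension $m+1$ \cite[Thm.~1.2]{MS}. The main theorem of Baaijens and Draisma \cite[Thm.~1.7]{BD} restates this as the condition that a matrix $B(G)$, with entries linear in the rates, has full column rank. This can be tested in randomized polynomial time. They also showed that a nontrivial ear decomposition is sufficient and that a natural matching condition is necessary but not sufficient. They conjectured that subdividing an edge preserves the property, and they disproved one direction of \cite[Conj.~6.6]{MS}.

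Later work treats other placements of inputs, outputs and leaks \cite{MSE,BM}, operations that preserve identifiability \cite{GHMS,BGMSS}, and the classification of identifiable bidirected trees and directed cycles \cite{BGMSS,Ahmed}. The survey \cite{MSh} lists the classification of identifiable models as open. We know of no earlier proof of either conjecture, and of no hardness result for these problems.

\emph{Edmonds' problem} \cite{Edm} asks whether a square matrix, whose entries are affine-linear forms with integer coefficients, has nonzero determinant. No deterministic polynomial-time algorithm for it is known. Kabanets and Impagliazzo \cite{KI} proved that if its singular instances form a language in $\mathsf{NP}$, then $\mathsf{NEXP}\not\subseteq\mathsf{P}/\mathrm{poly}$ or the permanent has no arithmetic formulas of polynomial size. Zhang and Zhou \cite{ZZ} reduced Edmonds' problem to structural controllability of systems in which one parameter may occur in many places. In our models every edge has its own free parameter, so that repeated variables have to be simulated.

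Several of our tools are borrowed. Describing invisible perturbations by commutators is the approach of \cite{BD}, and for minimal realizations it goes back to Glover and Willems \cite{GW}. The linear system \eqref{eq:tensor} below is the erasure problem for a tensor code, which is closely related to bipartite rigidity \cite{KNN,BG}. Lemma~\ref{lem:normal} is a routine linearization in the style of Valiant \cite{Val}. The limits in Section~\ref{sec:constructions} are classical quasi-steady-state approximations.

\subsection{Organization of this paper}
Section~\ref{sec:scaling} contains the definitions. In Section~\ref{sec:criterion} we extend the rank criterion. Let $B(\M)$ have a column for each pair $(i,j)$ with $i\in V\setminus O$ and $j\in V\setminus I$. It has a row $(k,l)$ for each pair of distinct vertices such that $l\to k$ is not an edge, and a row $(0,l)$ for each $l\notin\Lambda$. Its entries are
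\[
B_{(k,l),(i,j)}=a_{ki}\delta_{jl}-\delta_{ki}a_{jl},\qquad
B_{(0,l),(i,j)}=a_{0i}\delta_{jl}+a_{jl}.
\]
Let $B^\Delta(\M)$ consist of the columns $(i,i)$. Ranks and kernels of symbolic matrices are taken over the field of rational functions in their variables.

\begin{thm}\label{thm:criterion}
Every model satisfying Assumption~\ref{as} has
\[
\df(\M)=\dim\ker B(\M)-\dim\ker B^\Delta(\M).
\]
Thus $\M$ has an identifiable scaling reparametrization if and only if every vector in $\ker B(\M)$ is supported on the columns $(i,i)$. The model itself is identifiable if and only if $B(\M)$ has full column rank.
\end{thm}

If $\Lambda=V$, then $B^\Delta(\M)=0$. For a standard model the remaining columns form the matrix $B(G)$, and we recover \cite[Thm.~1.7]{BD}.

One would like to replace the rank condition by a simple condition on the graph. Section~\ref{sec:universal} shows that these rank conditions are as general as they can be, even for standard models.

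\begin{thm}\label{thm:universal}
Given a matrix $M$ whose entries are affine-linear forms in $t_1,\dots,t_r$ with integer coefficients, one can construct in deterministic polynomial time a maximal standard model $G$ such that all cycles of $G$ pass through vertex $1$ and
\[
\df(G)=\dim\ker M.
\]
\end{thm}

It follows that the classification problem of \cite{MS,BD} is equivalent to Edmonds' problem, and so is the identifiability problem for linear compartment models (Corollary~\ref{cor:complete}).

Section~\ref{sec:constructions} treats two constructions. For an edge $e=(k\to l)$, let $\M_e$ be obtained by replacing $e$ with a path $k\to z\to l$. The new compartment $z$ is neither an input nor an output. It may be given a leak if $k$ has one, and has no leak otherwise.

\begin{thm}\label{thm:subdivide}
For every edge $e$ we have $\df(\M_e)\le\df(\M)$. If $\df(\M)>0$, then the inequality is strict for at least one edge. Moreover, if $\M$ is identifiable and $z$ has no leak, then $\M_e$ is identifiable.
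\end{thm}

The case of a standard model of defect zero is \cite[Conj.~4.15]{BD}.

\begin{thm}\label{thm:collapse}
Let $G$ be a standard model with edges $1\to z$ and $z\to1$, and let $G'$ be the simple graph obtained by identifying $z$ with $1$. If $G'$ has $m-2$ edges, then $\df(G)\le\df(G')$.
\end{thm}

For $m=2n-2$ and $\df(G')=0$ this is the direction of \cite[Conj.~6.6]{MS} that remained open in \cite{BD}. Section~\ref{sec:conclusions} lists what we have not settled.

\section{Identifiable scaling reparametrizations}\label{sec:scaling}
Generic ranks are the same over the real and the complex numbers, so we work over $\CC$. A \emph{general} point is one outside a suitable proper subvariety. Sets used as subscripts denote submatrices and subvectors, and $[A,X]=AX-XA$. Put
\[
\chi_A(s)=\det(s-A),\qquad H_A(s)=\bigl((s-A)^{-1}\bigr)_{O,I}.
\]
The \emph{coefficient map} $c$ sends $A$ to the coefficients of $\chi_A$ and of the polynomial matrix $\chi_AH_A$. These are the coefficients of the input-output equations \cite{MSE}. For a standard model, $c$ is the double characteristic polynomial map of \cite{MS}.

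We write $\dim\M$ for the dimension of $c(\Theta)$. This is the largest rank of the differential $d_Ac$ on $\Theta$, and it is attained for general $A$. The model is \emph{identifiable} if $\dim\M=\dim\Theta$.

Let $T$ be the group of invertible diagonal matrices with entries $1$ on $I\cup O$. Its Lie algebra $\tor$ consists of the diagonal matrices that vanish on $I\cup O$. Conjugation by $T$ does not change $c$.

\begin{de}
A \emph{scaling reparametrization} is a map $\varphi(A)=DAD^{-1}$, where $D=D(A)\in T$ depends rationally on $A\in\Theta$. It is \emph{identifiable} if $c$ is generically locally injective on the image of $\varphi$. Since $c\circ\varphi=c$, this means that $\ker d_A\varphi=\ker d_Ac$ for general $A$. The \emph{defect} of $\M$ is
\[
\df(\M)=\dim\ker d_Ac-\dim\bigl(\Theta\cap[A,\tor]\bigr),\qquad A\text{ general}.
\]
\end{de}

We have $[A,\diag(y)]_{kl}=a_{kl}(y_l-y_k)$. By Assumption~\ref{as}, the map $X\mapsto[A,X]$ is therefore injective on $\tor$ for general $A$. Hence
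\begin{equation}\label{eq:defect}
\df(\M)=\dim\Theta-\dim Y-\dim\M,
\end{equation}
where $Y$ is the space of all $y\in\CC^V$ with $y_{I\cup O}=0$ and $\sum_{k\in V} a_{kl}(y_l-y_k)=0$ for all $l\notin\Lambda$. For a standard model this reads $\df(G)=m+1-\dim G$. The next lemma extends \cite[Thm.~1.2]{MS}.

\begin{lem}\label{lem:scaling}
$\M$ has an identifiable scaling reparametrization if and only if $\df(\M)=0$.
\end{lem}
\begin{proof}
For $C\in\Theta$, let $\dot D$ be the derivative of $D$ in the direction $C$. Then
\begin{equation}\label{eq:dphi}
d_A\varphi(C)=D\bigl(C+[D^{-1}\dot D,A]\bigr)D^{-1}.
\end{equation}
So $\ker d_A\varphi\subseteq[A,\tor]$ for every $\varphi$, which proves necessity.

For the converse, choose for each $v\notin I\cup O$ a path from an input to $v$, and let $D_{vv}$ be the inverse of the product of the rates on it. The resulting $\varphi$ is constant on $T$-orbits, so $d_A\varphi$ vanishes on $\Theta\cap[A,\tor]$. If the defect is zero, this space is $\ker d_Ac$.
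\end{proof}

\section{Extending the rank criterion}\label{sec:criterion}
\subsection{Eigenvectors of a general parameter matrix}
A \emph{trap} is a strongly connected component of $G$ that has no leak and no outgoing edge. Let $S_1,\dots,S_\nu$ be the traps, where possibly $\nu=0$.

\begin{lem}\label{lem:eigen}
A general $A\in\Theta$ has a basis of eigenvectors $v_1,\dots,v_n$, with eigenvalues $\lambda_\alpha$ and dual basis of row vectors $w_1,\dots,w_n$, such that:
\begin{enumerate}
\item for $\alpha\le\nu$ we have $\lambda_\alpha=0$ and $v_\alpha$ is supported on $S_\alpha$, while the other eigenvalues are nonzero and distinct;
\item $(v_\alpha)_O\ne0$ and $(w_\alpha)_I\ne0$ for all $\alpha$.
\end{enumerate}
Moreover, no nonzero diagonal matrix has the form $[A,X]$.
\end{lem}
\begin{proof}
Every $A\in\Theta$ preserves $\CC^{S_\alpha}$ and has zero column sums there, so it has a kernel vector supported on $S_\alpha$. Choose one vertex in each trap, and let $\Lambda'$ be the union of these vertices with $\Lambda$. Every vertex can reach $\Lambda'$. Give distinct positive rates to the leaks and, for each vertex outside $\Lambda'$, to the first edge of a shortest path to $\Lambda'$. Set all other rates to zero. After reordering the vertices we get a triangular matrix, whose diagonal consists of $\nu$ zeros and $n-\nu$ distinct nonzero numbers. Hence (1) holds on a Zariski open set containing this matrix.

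At this matrix the eigenbasis is triangular too, so the numbers $w_\alpha Dv_\alpha$ are the diagonal entries of any diagonal matrix $D$. The $n$ functionals $D\mapsto w_\alpha Dv_\alpha$ thus remain independent on diagonal matrices for all nearby $A$. Since $w_\alpha[A,X]v_\alpha=0$, the last claim follows.

We turn to (2), first for $\alpha\le\nu$. For positive rates, $v_\alpha$ can be taken to be the stationary distribution on $S_\alpha$. Then $(w_\alpha)_j$ is the probability that a particle starting in $j$ ends up in $S_\alpha$. The trap contains an output and is reachable from an input, so (2) holds for positive rates, and hence for general ones.

Next suppose that $Av=\lambda v$ with $\lambda\ne0$, and that the support $S$ of $v$ avoids $O$. The image $Z$ of the map $\Theta\to\CC^V$, $A\mapsto Av$, depends only on $S$. It is spanned by the vectors $e_k-e_l$ for edges $l\to k$ with $l\in S$, and the vectors $e_l$ for $l\in S\cap\Lambda$. Some edge leaves $S$, so $Z\cap\CC^S$ is a proper subspace of $Z$, and it contains $v$. The possible pairs $(\lambda,\CC v)$ therefore form a family of dimension less than $\dim Z$. Each pair imposes $\dim Z$ independent conditions on $A$. So $A$ is not general.

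Finally suppose that $wA=\lambda w$ with $\lambda\neq0$, and that the support $S$ of $w$ avoids $I$. The columns of $A$ vary independently, so the image of $A\mapsto wA$ is a coordinate subspace. It contains $w$, hence $\CC^S$. Some edge $l\to k$ enters $S$, and then the image also contains the $l$-th unit vector. So each pair $(\lambda,\CC w)$, from a family of dimension $|S|$, imposes at least $|S|+1$ independent conditions. Again $A$ is not general.
\end{proof}

\subsection{The kernel of the differential}
Let $\mathcal X_A$ be the space of matrices $X$ such that $X_{O,V}=0$, $X_{V,I}=0$ and $[A,X]\in\Theta$. Write $R=(s-A)^{-1}$. The derivative of $H_A$ in the direction $C$ is $\dot H=(RCR)_{O,I}$.

\begin{prop}\label{prop:kernel}
For general $A\in\Theta$ and any $C\in\Theta$ the following are equivalent:
\begin{enumerate}
\item $d_Ac(C)=0$;
\item $\dot H=0$;
\item $C=[A,X]$ for some $X\in\mathcal X_A$.
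\end{enumerate}
The matrix $X$ in (3) is unique.
\end{prop}
\begin{proof}
Clearly (1) implies (2). If $C=[A,X]$, then $\chi_A$ has derivative zero in the direction $C$, and $RCR=RX-XR$. So (3) implies (1).

Assume (2). We have $R=\sum_\alpha v_\alpha w_\alpha/(s-\lambda_\alpha)$. For $\alpha>\nu$, the coefficient of $(s-\lambda_\alpha)^{-2}$ in $\dot H$ is $(w_\alpha Cv_\alpha)(v_\alpha)_O(w_\alpha)_I$, so $w_\alpha Cv_\alpha=0$. For $\alpha\le\nu$, the vector $Cv_\alpha$ is supported on $S_\alpha$ and has coordinate sum zero. Since $A$ has corank one on $\CC^{S_\alpha}$, we can write $Cv_\alpha=Au_\alpha$ with $u_\alpha\in\CC^{S_\alpha}$. Thus $w_\beta Cv_\alpha=0$ whenever $\lambda_\alpha=\lambda_\beta$, and so $C=[A,X]$ for some matrix $X$.

Fix an eigenvalue $\lambda$. Let $P=P_\lambda$ have the corresponding $v_\alpha$ as columns, and let $Q=Q_\lambda$ have the corresponding $w_\alpha$ as rows. Write $P_O$ for the rows of $P$ in $O$ and $Q_I$ for the columns of $Q$ in $I$. By Lemma~\ref{lem:eigen}, the columns of $P_O$ are independent. The residue of $\dot H=(RX-XR)_{O,I}$ at $\lambda$ gives
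\begin{equation}\label{eq:residue}
P_O\,(QX)_I=(XP)_O\,Q_I.
\end{equation}
We claim that $(XP)_O=P_O\tau_\lambda$ for some square matrix $\tau_\lambda$.

For $\lambda\ne0$ this holds because $Q_I$ is a nonzero row. For $\lambda=0$ we have $AXv_\alpha=Cv_\alpha=Au_\alpha$. Hence $XP=U+P\tau'$ for some $\tau'$, where $U$ has columns $u_\alpha$. By \eqref{eq:residue}, the columns of $U_OQ_I$ lie in the column space of $P_O$. Restricting to the outputs in $S_\alpha$, we see that every column of $(u_\alpha)_O(w_\alpha)_I$ is a multiple of $(v_\alpha)_O$. As $(w_\alpha)_I\neq0$, so is $(u_\alpha)_O$, and the claim follows.

Now \eqref{eq:residue} gives $(QX)_I=\tau_\lambda Q_I$. Subtract $\sum_\lambda P_\lambda\tau_\lambda Q_\lambda$, which commutes with $A$, from $X$. Then $(XP_\lambda)_O=0$ and $(Q_\lambda X)_I=0$ for all $\lambda$, so $X\in\mathcal X_A$. This proves (3).

For uniqueness, let $X\in\mathcal X_A$ commute with $A$. Then $X=\sum_\lambda P_\lambda\tau_\lambda Q_\lambda$ for some matrices $\tau_\lambda$, and $(P_\lambda)_O\tau_\lambda=(XP_\lambda)_O=0$ forces $\tau_\lambda=0$.
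\end{proof}

\subsection{The criterion}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The columns of $B(\M)$ correspond to the entries of $X$ outside the rows $O$ and the columns $I$. Row $(k,l)$ computes $[A,X]_{kl}$, and row $(0,l)$ computes minus the $l$-th column sum of $[A,X]$. So for general $A$ we have $\ker B(\M)=\mathcal X_A$ and $\ker B^\Delta(\M)=\mathcal X_A\cap\tor$. By Proposition~\ref{prop:kernel}, the map $X\mapsto[A,X]$ sends these spaces isomorphically onto $\ker d_Ac$ and $\Theta\cap[A,\tor]$. Lemma~\ref{lem:scaling} completes the proof.
\end{proof}

\section{Universality of the rank criterion}\label{sec:universal}
We first encode a symbolic matrix in a model with many inputs and outputs, and then turn this model into a standard one. All models built for Theorem~\ref{thm:universal} have $\Lambda=V$. So the diagonal entries of $A$ are free parameters, and $\df(\M)=\dim\Theta-\dim T-\dim\M$.

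\subsection{Elementary linear systems}
Put $t_0=1$. An \emph{elementary system} has unknowns $x_j$ indexed by a set $U=U^+\sqcup U^-$ and a nonempty set $\mathcal E$ of equations. Each equation $q\in\mathcal E$ has the form
\begin{equation}\label{eq:elementary}
\sum_{j\in U_q\cap U^+}x_j=t_{k(q)}\sum_{j\in U_q\cap U^-}x_j,
\qquad U_q\subseteq U,\quad 0\le k(q)\le r.
\end{equation}

\begin{lem}\label{lem:normal}
Given $M$ as in Theorem~\ref{thm:universal}, one can construct in polynomial time an elementary system whose solution space is isomorphic to $\ker M$.
\end{lem}
\begin{proof}
Place the unknowns of the system $Mx=0$ in $U^-$. We add unknowns that are uniquely determined by the earlier ones. For $S\subseteq U^-$, new unknowns $y\in U^+$ and $x'\in U^-$ with the equations $y=t_k\sum_{j\in S}x_j$ and $y=x'$ define $x'=t_k\sum_{j\in S}x_j$. This lets us copy, add, double, and multiply by $t_k$. The equation $0=x+x'$ defines $x'=-x$. Using the binary expansions of the coefficients, polynomially many such steps produce each entry of $Mx$ as an unknown $x'\in U^-$. For each of these we add the equation $0=x'$.
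\end{proof}

\subsection{A model with four layers}
\begin{lem}\label{lem:layers}
Given an elementary system, one can construct in polynomial time an acyclic model with $I\cap O=\emptyset$ whose defect is the dimension of the solution space.
\end{lem}
\begin{proof}
The model has layers $I,V_2,V_3,O$, and edges go only from one layer to the next. Let
\[
V_2=\{*\}\sqcup\{q,q'\mid q\in\mathcal E\},\qquad
V_3=U\sqcup\{h^+,h^-\}\sqcup\{z_0,\dots,z_r\}.
\]
Consider the following equations on $\eta\in\CC^{V_2}$ and $\xi\in\CC^{V_3}$:
\begin{gather}
\eta_*=\eta_q+\eta_{q'}\quad(q\in\mathcal E),\label{eq:rows}\\
\xi_{h^\pm}=\sum_{j\in U^\pm}\xi_j,\qquad
\xi_{z_k}=\xi_{h^+}-t_k\,\xi_{h^-}\quad(0\le k\le r).\label{eq:cols}
\end{gather}
Take one input for each equation in \eqref{eq:rows}, with edges to the three vertices that occur in it. Take one output for each equation in \eqref{eq:cols}, with edges from the vertices that occur in it. Include all edges from $V_2$ to $V_3$ except, for each $q\in\mathcal E$,
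\[
q\to j\ \ (j\in U\setminus U_q),\qquad q'\to j\ \ (j\in U_q),\qquad q\to z_{k(q)}.
\]
Assumption~\ref{as} holds, because $*$ has an edge to every vertex of $V_3$ and every vertex of $V_2$ has an edge to $h^+$.

By Theorem~\ref{thm:criterion}, the defect is the dimension of the space of $X\in\mathcal X_A$ with zero diagonal. Number the layers $1,\dots,4$, and let the degree of a position $(k,l)$ be the layer of $k$ minus the layer of $l$. Then $A=A_0+A_1$, where $A_0$ is diagonal with distinct entries and $A_1$ has degree $1$.

Let $X_d$ be the nonzero part of $X$ of lowest degree. The part of $[A,X]$ of degree $d$ is $[A_0,X_d]$, which has the same support as $X_d$. Since $[A,X]\in\Theta$, we get $d\ge1$. The rows $O$ and the columns $I$ of $X$ vanish, so $X$ is concentrated in the block $V_3\times V_2$. We identify $X$ with this block and put $\alpha=A_{O,V_3}$ and $\beta=A_{V_2,I}$. The parts of $[A,X]$ of degrees $1$ and $2$ show that $[A,X]\in\Theta$ if and only if
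\begin{equation}\label{eq:tensor}
X_{kl}=0\ \text{ whenever } l\to k\notin E,\qquad \alpha X=0,\qquad X\beta=0.
\end{equation}

Scaling the rows and columns of $\alpha$ and $\beta$ does not change the dimension of the solution space of \eqref{eq:tensor}. The bipartite graph of nonzero entries of $\beta$ is a tree. That of $\alpha$ becomes a tree when we delete the $r$ entries in the positions of $t_1,\dots,t_r$. Scaling can give the entries on a tree any nonzero values. So we may assume that $X\beta=0$ says that the rows of $X$ satisfy \eqref{eq:rows}, and that $\alpha X=0$ says that its columns satisfy \eqref{eq:cols}, with general values of $t_1,\dots,t_r$.

For $j\in U$ put $x_j=X_{j*}$. By \eqref{eq:rows} and the missing edges, $(X_{jq},X_{jq'})$ equals $(x_j,0)$ if $j\in U_q$ and $(0,x_j)$ otherwise. By \eqref{eq:cols}, the other rows of $X$ are linear combinations of these rows, so they satisfy \eqref{eq:rows} automatically. The only conditions left are $X_{z_{k(q)},q}=0$ for $q\in\mathcal E$, and these are the equations \eqref{eq:elementary}.
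\end{proof}

\subsection{Reduction to a standard model}
In each of the next two proofs we enlarge a model. The torus $T$ gains new coordinates, which act simply transitively on the nonzero rates of certain new edges. We fix these rates to be $1$. The defect of the new model is then the dimension of the kernel of $dc$ on this slice, minus the dimension of the old torus. So it suffices to identify this kernel with the kernel of the old model.

In an acyclic model the diagonal entries are the roots of $\chi_A$. In a standard model in which all cycles pass through $1$, the entries $a_{vv}$ with $v\neq1$ are the roots of $\chi_AH_A$, and $a_{11}$ is then determined by the trace. In both cases the vectors in $\ker d_Ac$ have zero diagonal. So we keep the diagonal fixed and general, and by Proposition~\ref{prop:kernel} we need only solve $\dot H=0$.

\begin{lem}\label{lem:single}
Given an acyclic model with $\Lambda=V$ and $I\cap O=\emptyset$, one can construct in polynomial time an acyclic model with the same defect that has one input $p$, one output $p'\ne p$, and $m'\le2n'-2$, where $n'$ and $m'$ count its vertices and edges.
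\end{lem}
\begin{proof}
Add vertices $p$ and $p'$. For each $i\in I$ add a path from $p$ to $i$ with $n^2$ new inner vertices. For each $o\in O$ add a path from $o$ to $p'$ with $n$ new inner vertices. The new coordinates of the torus belong to the inner vertices and to $I\cup O$, and we use them to fix all new rates to be $1$. There are as many new coordinates as new edges, so $m'-(n'-2)=m-\dim T\le n^2\le n'$.

Let $P_i$ and $Q_o$ be the products of $s-a_{vv}$ over the inner vertices of the respective paths. The new transfer function is
\[
\frac1{(s-a_{pp})(s-a_{p'p'})}\sum_{o\in O,\,i\in I}\frac{H_{oi}}{Q_oP_i}.
\]
Varying the old edge rates gives $\dot H_{oi}=f_{oi}/\chi_A$ with $\deg f_{oi}<n$. We must show that $\sum_{o,i}f_{oi}/(Q_oP_i)=0$ forces all $f_{oi}$ to vanish.

Fix $i$. Taking residues shows that $\sum_of_{oi}/Q_o$ vanishes at the $n^2$ roots of $P_i$. Its numerator has degree less than $n|O|\le n^2$, so it is identically zero. The $Q_o$ are pairwise coprime and $\deg f_{oi}<\deg Q_o$, so $f_{oi}=0$ for all $o$.
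\end{proof}

\begin{lem}\label{lem:maximal}
Let $\M$ be an acyclic model with $\Lambda=V$, $I=\{p\}$, $O=\{p'\}$, $p\ne p'$ and $m\le2n-2$. One can construct in polynomial time a maximal standard model $G$ with $\df(G)=\df(\M)$ in which all cycles pass through $1$.
\end{lem}
\begin{proof}
Put $\mu=m-n+2$, so that $1\le\mu\le n$. Add new vertices $1$, $b_1,\dots,b_n$ and $z_1,\dots,z_\mu$, together with the paths
\[
1\to p,\qquad p'\to b_1\to\dots\to b_n\to1,\qquad z_1\to\dots\to z_\mu\to1.
\]
Also add the edges $1\to b_j$ for all $j$, and $v\to z_1$ for all vertices $v$ of $\M$. The resulting graph $G$ is strongly connected, and all its cycles pass through $1$. It has $2n+\mu+1$ vertices and $m+3n+\mu+2=4n+2\mu$ edges, so it is maximal.

We fix the rates on the three displayed paths to be $1$. Let $A,\chi,H,R$ refer to $\M$, and put $P=\prod_j(s-a_{b_jb_j})$ and $Q=\prod_j(s-a_{z_jz_j})$. Summing over the cycles of $G$, we find that the reciprocal of its transfer function is
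\[
s-a_{11}-\frac{H+\Delta}{P}-\frac{\Gamma}{\chi Q},
\]
where
\[
\Delta=\sum_j a_{b_j1}\prod_{i<j}(s-a_{b_ib_i}),\qquad \Gamma=\sum_v a_{z_1v}\,\chi R_{vp}.
\]
The $n$ functions $R_{vp}$ are linearly independent, because their vectors of residues $(w_\alpha)_pv_\alpha$ form a basis by Lemma~\ref{lem:eigen}. So we can replace the rates $a_{b_j1}$ and $a_{z_1v}$ by new coordinates $\Delta$ and $\Gamma$, which are arbitrary polynomials of degree less than $n$.

As the edge rates of $\M$ vary, $f=\chi\dot H$ runs through a space $W$ of polynomials of degree less than $n$. We have $\dim W\le m-\dim T=\mu$, and $W$ does not depend on $P$. A tangent vector lies in the kernel for $G$ if and only if
\[
Q(f+\chi\dot\Delta)+P\dot\Gamma=0.
\]
In that case $\dot\Gamma=Qg$ with $\deg g<n-\mu$, and $f+Pg\equiv0\pmod\chi$.

We claim that for general $P$ the map $(f,g)\mapsto f+Pg \bmod\chi$, on pairs with $f\in W$ and $\deg g<n-\mu$, is injective. This is an open condition, so one monic $P$ of degree $n$ suffices. Choose $\mu$ of the $n$ roots of $\chi$ such that no nonzero element of $W$ vanishes at all of them. Let $P$ vanish at these roots and at no other root of $\chi$. If $f+Pg\equiv0$, then $f$ vanishes at the chosen roots, so $f=0$. Then $g$ vanishes at the other $n-\mu$ roots, so $g=0$. This proves the claim.

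The kernel for $G$ is therefore given by $\dot H=0$ and $\dot\Gamma=\dot\Delta=0$, so it equals the kernel for $\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Apply Lemmas~\ref{lem:normal}, \ref{lem:layers}, \ref{lem:single} and \ref{lem:maximal} in turn.
\end{proof}

\subsection{Consequences for the classification problem}
\begin{cor}\label{cor:complete}
The following problems are equivalent under deterministic polynomial-time many-one reductions:
\begin{enumerate}
\item Edmonds' problem;
\item deciding whether a standard model has an identifiable scaling reparametrization;
\item deciding whether a model satisfying Assumption~\ref{as} is identifiable.
\end{enumerate}
If the negative instances of (2) or (3) have certificates that can be checked in deterministic polynomial time, then $\mathsf{NEXP}\not\subseteq\mathsf{P}/\mathrm{poly}$ or the permanent has no arithmetic formulas of polynomial size.
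\end{cor}
\begin{proof}
By Theorem~\ref{thm:criterion}, problems (2) and (3) ask whether an explicit symbolic matrix has full column rank. If it has more columns than rows, it does not. Otherwise we make it square by appending columns of new variables, and obtain an instance of (1). Theorem~\ref{thm:universal} reduces (1) to (2).

To reduce (2) to (3), remove all leaks except the one at vertex $1$. That this works is known \cite{MSE,BM}, and the argument is short. Let $\Theta_1\subseteq\Theta$ be the new parameter space, of dimension $m+1$. For general $A\in\Theta$ there is a unique row vector $y$ with $y_1=1$ and $(yA)_l=0$ for $l\ne1$. Its entries are nonzero, since for general $A\in\Theta_1$ the solution is also unique and equals $(1,\dots,1)$. Conjugation by $\diag(y)\in T$ moves $A$ into $\Theta_1$. So $\dim c(\Theta_1)=\dim G$, and the new model is identifiable if and only if $\df(G)=0$.

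The last statement follows from the theorem of \cite{KI} quoted in the introduction.
\end{proof}

\section{Properties and constructions}\label{sec:constructions}
\subsection{A fast eigenvalue}
Both constructions are analysed by letting one rate tend to infinity. The slow part of the system converges to a smaller model, and one eigenvalue escapes to infinity. This eigenvalue is determined by the data, so it contributes an extra dimension.

Let $A^0(\theta)$ and $N(\theta)$ be polynomial maps from a vector space to the parameter space of a model $\M'$. Suppose that $N(\theta_0)$ has rank one and nonzero trace. For $(\theta,\eps)$ near $(\theta_0,0)$ with $\eps\neq0$, the matrix
\[
A(\theta,\eps)=A^0(\theta)+\eps^{-1}N(\theta)
\]
has a simple eigenvalue $\zeta$ such that $\eps\zeta$ is holomorphic near $(\theta_0,0)$, with value $\operatorname{tr}N(\theta_0)$ at that point.

Call a holomorphic map defined near $(\theta_0,0)$ \emph{visible} if, locally on $\{\eps\ne0\}$, it is a holomorphic function of $c(A(\theta,\eps))$.

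\begin{lem}\label{lem:fast}
If $\Phi$ is visible, then $\dim\M'\ge1+\rk d_{\theta_0}\Phi(\cdot,0)$.
\end{lem}
\begin{proof}
The function $1/\zeta=\eps/(\eps\zeta)$ is visible, because $\zeta$ is a simple root of the characteristic polynomial. So the differential of $(1/\zeta,\Phi)$ has rank at most $\dim\M'$ where $\eps\ne0$. By continuity the same holds at $(\theta_0,0)$. There the differential of $1/\zeta$ is a nonzero multiple of $d\eps$.
\end{proof}

We shall include in $\Phi$ the values of the transfer matrix at $2n$ fixed general points $s_j$. The derivatives $\dot H$ that occur have numerators of degree less than $2n$, so they vanish at all $s_j$ only if they vanish identically.

\subsection{Subdividing edges}
Suppose that $v$ is reachable from $u$. Let $\dist(u,v)$ be the length of a shortest path from $u$ to $v$. Let $\pi_{vu}$ be the sum, over all shortest paths, of the product of their rates, with $\pi_{uu}=1$. Then $\pi_{vu}$ is a nonzero polynomial, and at $s=\infty$ we have
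\begin{equation}\label{eq:expansion}
\bigl((s-A)^{-1}\bigr)_{vu}=s^{-1-\dist(u,v)}\bigl(\pi_{vu}+O(1/s)\bigr).
\end{equation}
For an edge $e=(k\to l)$, let $\sigma_e$ be the tuple of all products
\[
\sigma_e^{oi}=\pi_{ol}\,a_{lk}\,\pi_{ki},
\]
where $i$ is an input that reaches $k$ and $o$ is an output reachable from $l$.

\begin{prop}\label{prop:gain}
For general $A\in\Theta$ we have $\dim\M_e\ge1+\rk d_A(c,\sigma_e)$.
\end{prop}
\begin{proof}
Take $\theta=A$ and put $a=a_{lk}$. In $\M_e$ give $k\to z$ the rate $a$ and $z\to l$ the rate $1/\eps$. Keep all other rates, and give $z$ leak rate zero. Then $N=(e_l-e_z)e_z^T$, which has trace $-1$.

Eliminating $x_z$ replaces the entry $a$ of $A$ by $a/(1+\eps s)$. So the values of the new transfer matrix at the points $s_j$ are visible, and at $\eps=0$ they equal $H_A(s_j)$. By Proposition~\ref{prop:kernel}, the differential of $A\mapsto(H_A(s_j))_j$ has the same kernel as $d_Ac$.

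Let $\tilde R=(s-A+a\,e_le_k^T)^{-1}$ and $g(s)=1+\eps s-a\tilde R_{kl}(s)$. By the formulas for a rank-one update, the new characteristic polynomial is $\eps^{-1}g/\det\tilde R$, and the new transfer matrix is
\[
\tilde R_{O,I}+a\,\tilde R_{O,l}\tilde R_{k,I}/g.
\]
For small $\eps$ the eigenvalue $\zeta$ is large, so it is not a pole of $\tilde R$ and it is a simple zero of $g$. Hence the residue of the $(o,i)$ entry at $\zeta$ is
\[
\rho_{oi}=a\,\tilde R_{ol}(\zeta)\tilde R_{ki}(\zeta)/g'(\zeta).
\]
Here $\zeta g'(\zeta)=\eps\zeta-a\zeta\tilde R'_{kl}(\zeta)$ is holomorphic in $(A,\eps)$ and equals $-1$ at $\eps=0$. Shortest paths that start in $l$ or end in $k$ do not use $e$, so \eqref{eq:expansion} also holds for $\tilde R_{ol}$ and $\tilde R_{ki}$. Therefore
\[
\zeta^{\,1+\dist(l,o)+\dist(i,k)}\rho_{oi}
\]
extends holomorphically to $\eps=0$, with value $-\sigma_e^{oi}$. It is visible, because $\zeta$ and the residue at $\zeta$ are locally functions of the coefficients. Now apply Lemma~\ref{lem:fast}.
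\end{proof}

\begin{lem}\label{lem:sigma}
Let $A$ be general. If $C\in\ker d_Ac$ and $d_A\sigma_e(C)=0$ for all edges $e$, then $C\in[A,\tor]$.
\end{lem}
\begin{proof}
Let $K$ be the field generated by all $\sigma_e^{oi}$. Suppose that the input $i$ reaches $v$ and that $v$ reaches the output $o$. We claim that $\pi_{ov}\pi_{vi}\in K$. If $v\ne i$, this product is the sum of $\sigma_e^{oi}$ over the last edges $e$ of shortest paths from $i$ to $v$. If $v=i$, it equals $\pi_{oo}\pi_{oi}$, which is $1$ or is covered by the first case.

For each $v$ choose an input $i(v)$ that reaches $v$, with $i(v)=v$ for $v\in I$, and put $p_v=\pi_{v,i(v)}$. Then $p_v\in K$ for $v\in I\cup O$. For an edge $e=(k\to l)$ and an output $o$ reachable from $l$,
\[
\frac{a_{lk}\,p_k}{p_l}=\frac{\sigma_e^{o,i(k)}}{\pi_{ol}\,\pi_{l,i(l)}}\in K.
\]
Define $D\in T$ by $D_{vv}=1/p_v$ for $v\notin I\cup O$. Then all off-diagonal entries of $DAD^{-1}$ lie in $K$, so their derivatives in the direction $C$ vanish. By \eqref{eq:dphi}, the matrix $C+[D^{-1}\dot D,A]$ is diagonal. It has the form $[A,X]$ by Proposition~\ref{prop:kernel}, so it is zero by Lemma~\ref{lem:eigen}.
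\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdivide}]
We compare the terms of \eqref{eq:defect}. If $z$ has no leak, then $\dim\Theta$ grows by one. The new equation for $Y$ is $y_z=y_l$, and it turns the other equations into those of $\M$, so $\dim Y$ is unchanged. If $z$ and $k$ have leaks, then $\dim\Theta$ grows by two. In this case $y_z$ occurs in no equation, so $\dim Y$ grows by one. Either way $\dim\Theta-\dim Y$ grows by one.

By Proposition~\ref{prop:gain} we have $\dim\M_e\ge\dim\M+1$. This gives $\df(\M_e)\le\df(\M)$, and also the statement on identifiability. If $\df(\M)>0$, then by Lemma~\ref{lem:sigma} some $d_A\sigma_e$ does not vanish on $\ker d_Ac$. For this edge Proposition~\ref{prop:gain} gives $\dim\M_e\ge\dim\M+2$.
\end{proof}

\begin{cor}\label{cor:repair}
Every model can be turned into one with an identifiable scaling reparametrization by at most $\df(\M)$ successive subdivisions. For the standard model on a complete directed graph, fewer do not suffice.
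\end{cor}
\begin{proof}
The first statement follows by induction from Theorem~\ref{thm:subdivide}. The complete graph contains the bidirected star with centre $1$, whose coefficient map has an image of dimension $2n-1$ \cite[Thm.~5.13]{MS}. So its defect is $m-2n+2$. After $k$ subdivisions the defect is at least $(m+k+1)-(2(n+k)-1)=m-2n+2-k$.
\end{proof}

In contrast with Corollary~\ref{cor:complete}, the classification is finite once the number of independent cycles is fixed.

\begin{cor}\label{cor:finite}
For every $\mu\ge1$ there is a finite list of standard models with the following property. A standard model with $m-n+1=\mu$ has an identifiable scaling reparametrization if and only if it arises from a member of the list by subdividing edges zero or more times.
\end{cor}
\begin{proof}
Every vertex has total degree at least $2$, and $\sum_v(\deg v-2)=2\mu-2$. Suppressing the vertices of degree $2$ other than $1$ therefore yields one of finitely many multigraphs, with loops allowed. Given this multigraph, $G$ is described by the vector that counts the suppressed vertices on each edge. By Theorem~\ref{thm:subdivide}, the vectors describing simple graphs of defect zero form an upward closed set. By Dickson's lemma this set has finitely many minimal elements.
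\end{proof}

\subsection{Collapsing an exchange}
\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
We show that $\dim G\ge\dim G'+2$, whatever the number of edges of $G'$. Since $\df(G)=m+1-\dim G$, this implies the theorem.

Let $\Theta$ and $\Theta'$ be the parameter spaces of $G$ and $G'$. Take a general point $\theta=(A^0,\kappa)\in\Theta\times\CC$, and put
\[
N=(e_z-\kappa e_1)(e_1-e_z)^T.
\]
This matrix lies in $\Theta$, has rank one, and has trace $-(1+\kappa)$. Define $J:\CC^{V\setminus\{z\}}\to\CC^V$ by $(Jx)_z=x_1$, and $L:\CC^V\to\CC^{V\setminus\{z\}}$ by $(Lx)_1=(x_1+\kappa x_z)/(1+\kappa)$, where both maps keep the other coordinates. Then $\im J=\ker N$, $\ker L=\im N$, and $LJ$ is the identity. Put $A'=LA^0J$.

Write $s-A^0-\eps^{-1}N$ in block form with respect to $\ker N\oplus\im N$, and multiply its last row by $\eps$. The result is holomorphic in $\eps$. At $\eps=0$ it is block triangular, with diagonal blocks $s-A'$ and $1+\kappa$. So for general $s$ the resolvent extends holomorphically to $\eps=0$, with value $J(s-A')^{-1}L$. The transfer function at $\eps=0$ is the $(1,1)$ entry of this matrix, which is
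\[
H_{A'}(s)/(1+\kappa).
\]

For fixed $\kappa\ne0,-1$, the linear map $A^0\mapsto A'$ sends $\Theta$ onto $\Theta'$. So we may treat $A'$ and $\kappa$ as independent general parameters. Since $H_{A'}=s^{-1}+O(s^{-2})$, a tangent vector annihilates the displayed function if and only if $\dot\kappa=0$ and $\dot H_{A'}=0$. By Proposition~\ref{prop:kernel}, the values of this function at the points $s_j$ have a differential of rank $\dim G'+1$. Lemma~\ref{lem:fast} gives $\dim G\ge\dim G'+2$.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusions}
The rank criterion holds for arbitrary inputs, outputs and leaks, and the standard models alone already encode every symbolic determinant. Subdividing an edge never increases the defect, and a suitable subdivision lowers it whenever it is positive.

We have not given a graph-theoretic classification that can be checked in deterministic polynomial time. Corollary~\ref{cor:complete} does not rule one out. It shows that finding one is the same problem as derandomizing symbolic determinant identity testing.

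Two more modest questions remain. The graphs in Theorem~\ref{thm:universal} have vertices of large degree, and we do not know whether the problem becomes easier for planar graphs or graphs of bounded degree. Also, the proof of Corollary~\ref{cor:finite} is not effective, and it would be useful to bound the size of the minimal graphs in terms of $\mu$.

\begin{thebibliography}{BGMSS23}

\bibitem[A+24]{Ahmed}
S.~Ahmed, N.~Crepeau, P.R. Dessauer Jr., A.~Edozie, O.~Garcia-Lopez, T.~Grimsley, J.~Lopez Garcia, V.~Neri, and A.~Shiu.
Identifiability of directed-cycle and catenary linear compartment models. arXiv:2412.05283, 2024.

\bibitem[BD16]{BD}
J.A. Baaijens and J.~Draisma.
On the existence of identifiable reparametrizations for linear compartment models.
{\em SIAM J. Appl. Math.}, 76(4):1577--1605, 2016. Statement numbers refer to arXiv:1509.02551.

\bibitem[BG26]{BG}
J.~Brakensiek and V.~Guruswami.
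Maximal recoverability: a nexus of coding theory. arXiv:2602.22042, 2026.

\bibitem[BGMSS23]{BGMSS}
C.~Bortner, E.~Gross, N.~Meshkat, A.~Shiu, and S.~Sullivant.
Identifiability of linear compartmental tree models and a general formula for input-output equations.
{\em Adv. in Appl. Math.}, 146:102490, 2023.

\bibitem[BM22]{BM}
C.~Bortner and N.~Meshkat.
Identifiable paths and cycles in linear compartmental models.
{\em Bull. Math. Biol.}, 84, 2022. arXiv:2010.07203.

\bibitem[Edm67]{Edm}
J.~Edmonds.
Systems of distinct representatives and linear algebra.
{\em J. Res. Nat. Bur. Standards}, 71B:241--245, 1967.

\bibitem[GHMS19]{GHMS}
E.~Gross, H.A. Harrington, N.~Meshkat, and A.~Shiu.
Linear compartmental models: input-output equations and operations that preserve identifiability.
{\em SIAM J. Appl. Math.}, 79(4):1423--1447, 2019.

\bibitem[GW74]{GW}
K.~Glover and J.C. Willems.
Parametrizations of linear dynamical systems: canonical forms and identifiability.
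{\em IEEE Trans. Automat. Control}, 19(6):640--646, 1974.

\bibitem[KI04]{KI}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
{\em Comput. Complexity}, 13:1--46, 2004.

\bibitem[KNN16]{KNN}
G.~Kalai, E.~Nevo, and I.~Novik.
Bipartite rigidity.
{\em Trans. Amer. Math. Soc.}, 368(8):5515--5545, 2016.

\bibitem[MS14]{MS}
N.~Meshkat and S.~Sullivant.
Identifiable reparametrizations of linear compartment models.
{\em J. Symbolic Comput.}, 63:46--67, 2014.

\bibitem[MSE15]{MSE}
N.~Meshkat, S.~Sullivant, and M.~Eisenberg.
Identifiability results for several classes of linear compartment models.
{\em Bull. Math. Biol.}, 77(8):1620--1651, 2015.

\bibitem[MSh25]{MSh}
N.~Meshkat and A.~Shiu.
Structural identifiability of compartmental models: recent progress and future directions. arXiv:2507.04496, 2025.

\bibitem[Val79]{Val}
L.G. Valiant.
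Completeness classes in algebra.
In {\em Proc. 11th ACM Symposium on Theory of Computing}, pages 249--261, 1979.

\bibitem[ZZ18]{ZZ}
Y.~Zhang and T.~Zhou.
Structural controllability of a networked dynamic system with LFT parameterized subsystems. arXiv:1806.03479, 2018.

\end{thebibliography}

\end{document}
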